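\documentclass[oneside,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bL}{\boldsymbol L}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\EL}{\mathbb E_{\bL}}
\newcommand{\pL}{\mathbb P_{\bL}}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{d}}

\title[The central limit theorem for the monkey walk]
{Random walks with preferential relocations and fading memory: a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

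\begin{document}

\begin{abstract}
Let a walker follow a Markov process, and let it return, at the points of a renewal process, to its position at a past time drawn according to a memory kernel. Mailler and Uribe Bravo showed that a limit theorem for the Markov process passes to the walker, on a slower time scale. Their proof goes through weighted random recursive trees and separate asymptotic expansions for each family of kernels.

We give a short proof that uses neither. A one-step recursion shows that the walker is distributed as the Markov process at a sum of independent times. The moments of these times are then compared with the increments of the logarithm of the integrated kernel, which telescope. The argument applies at once, in discrete and in continuous time, to every non-integrable kernel $\mu$ with $\mu'(x)/\mu(x)=\cO(x^{-1/2})$. It also corrects two constants in the original statement.
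\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The \textbf{monkey walk} alternates between runs, during which it moves as a given Markov process, and relocations, which send it back to a point of its own past trajectory. Boyer and Solis-Salas~\cite{BSS14} introduced it to describe foraging animals, and found that its variance grows only logarithmically when the runs are simple random walks. Heavy-tailed steps were added in~\cite{BP16}, and non-uniform memory in~\cite{BEM17}. Mailler and Uribe Bravo~\cite[Theorem~1]{MUB19} then proved a limit theorem for general Markov processes, general run-lengths and two parametric families of memory kernels.

\medskip
\textbf{The main contribution of this paper} is a short, self-contained proof of that theorem. It rests on two observations. First, if $T_n$ is the $n$-th relocation time and $R_n$ the past time chosen at $T_n$, then the $n$-th relocation leads to a point distributed as the Markov process at time $\sum_{i\le n}(R_i-T_{i-1})^+$. This is seen by splitting one integral in two. Second, the moments of this sum need not be computed for each kernel. They can be compared with a telescoping sum, and a single lemma then gives the mean, the variance and Lyapunov's condition.

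\medskip
\textbf{Discussion of earlier proofs.}
In~\cite{MUB19}, the runs are the nodes of a weighted random recursive tree. A coupling shows that the ancestors of a typical node are selected independently, and the time spent along the ancestral line is estimated by expansions that depend on the kernel. The law of the iterated logarithm then converts the number of runs into real time. Boci and Mailler follow the same route to obtain large deviations~\cite{BM21} and to treat steeper kernels~\cite{BM24}. We know of no other proof of the general theorem. For recent variants of the model, see~\cite{AM26,BerM26}.

We keep the overall plan of~\cite{MUB19}: write the walker as the Markov process at an independent random time, prove that this time is asymptotically Gaussian, and compose the two limits. The composition step is essentially theirs, as is the idea of averaging over the run-lengths with martingales. Our time-change has the same law as theirs. The recursion by which we derive it is a relative of the master equation of~\cite{BSS14}, and of the product formulas of Bandyopadhyay and Thacker~\cite{BT17} for urns with infinitely many colours and of S\'enizergues~\cite[Section~3.1]{Sen21} for weighted recursive trees. No result of these papers is used in the proof. We do not revisit the other theorems of~\cite{MUB19}, which concern the occupation measure, local limits, recurrence and tree profiles.

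\subsection{Definition of the model}
The time set $\T$ is $[0,\infty)$ or $\{0,1,2,\ldots\}$. In the second case, as in~\cite{MUB19}, $\int_x^y\psi(u)\dd u$ stands for $\sum_{u=x}^{y-1}\psi(u)$, and densities are taken with respect to the counting measure. The model has three ingredients:
\begin{itemize}
\item a Markov process $Z$ on $\mathbb R^d$, measurable in time, with semi-group $(P_t)_{t\in\T}$, where $P_0$ is the identity;
\item a sequence $\bL=(L_n)_{n\ge1}$ of independent copies of a positive $\T$-valued random variable $L$, called the run-lengths;
\item a locally integrable function $\mu:[0,\infty)\to[0,\infty)$, called the memory kernel.
\end{itemize}
We set $T_n=L_1+\cdots+L_n$ and $\bar\mu(t)=\int_0^t\mu(u)\dd u$, and write $\pL$ and $\EL$ for probability and expectation given $\bL$. Under $\pL$, let $R_1,R_2,\ldots$ be independent, where $R_n$ has density $\mu/\bar\mu(T_n)$ on $[0,T_n)$. If $\bar\mu(T_n)=0$, we put $R_n=0$.

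The monkey process $X$ starts from a fixed point $x_0$ and moves as $Z$ on $[0,T_1)$. On $[T_n,T_{n+1})$, it moves as a fresh copy of $Z$ started from $X(T_n):=X(R_n)$. We denote the number of completed runs and the age of the current run by
\[N(t)=\max\{n\ge0: T_n\le t\}\quad\text{and}\quad A(t)=t-T_{N(t)}.\]

\medskip\noindent
\textbf{Choice of the memory kernel.} Our only assumption on $\mu$ is the following.
\begin{description}
\item[(Memory)] $\bar\mu(t)\to\infty$, and, for large $x$, the function $\mu$ is positive and $C^1$ with $\mu'(x)/\mu(x)=\cO(x^{-1/2})$.
\end{description}
Throughout, $s$ is any function such that
\begin{equation}\label{eq:s}
s(t)=\log\bar\mu(t)+\cO(1)\quad\text{as }t\to\infty.
\end{equation}
The kernels of~\cite{MUB19} are given, for large $x$, by\footnote{The formula for $\mu_1$ does not always make sense on $[0,1]$. Any locally integrable choice on a bounded interval is allowed here.}
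\[\mu_1(x)=\frac\alpha x(\log x)^{\alpha-1}\mathrm e^{\beta(\log x)^\alpha}
\quad\text{and}\quad
\mu_2(x)=\gamma\delta x^{\delta-1}\mathrm e^{\gamma x^\delta},\]
where $\alpha,\gamma>0$, $\beta\ge0$ and $0<\delta\le1/2$. Their logarithmic derivatives are respectively $\cO(x^{-1}(\log x)^{\alpha})$ and $\cO(x^{\delta-1})$. Each is a constant multiple of $(\mathrm e^{s})'$, where
\begin{equation}\label{eq:s_explicit}
s(t)=\begin{cases}
\beta(\log t)^\alpha&\text{for $\mu_1$ with $\beta>0$,}\\
\alpha\log\log t&\text{for $\mu_1$ with $\beta=0$,}\\
\gamma t^\delta&\text{for $\mu_2$.}
\end{cases}
\end{equation}
Hence (Memory) and~\eqref{eq:s} hold in continuous time. They hold in discrete time too, because $\mu'/\mu\to0$ makes $\mu(k)$ asymptotic to the Lebesgue integral of $\mu$ over $[k,k+1]$.

\subsection{Central limit theorem}
The run-lengths enter the limit through the constants
\begin{equation}\label{eq:kappa}
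\kappa_{k+1}=\frac{\E\,\ell_k(L)}{\E L},\qquad\text{where }\ \ell_k(y)=\int_0^y u^k\dd u\le y^{k+1}.
\end{equation}
In continuous time, $\kappa_i=\E L^i/(i\,\E L)$. In discrete time,
\[\kappa_2=\frac{\E[L(L-1)]}{2\,\E L}\quad\text{and}\quad\kappa_3=\frac{\E[L(L-1)(2L-1)]}{6\,\E L}.\]
We exclude the case of discrete time with $L\equiv1$, in which $X$ never moves. Then $\kappa_2,\kappa_3>0$.

\begin{definition}
Let $a_t\in\mathbb R$ and $b_t\in\mathbb R^d$ be defined for all real $t\geq 0$, with $a_t\ne0$ for large $t$. The process $Z$ is \emph{$(a_t,b_t)$-ergodic} with limit $\Gamma$ if $(Z(t)-b_t)/a_t\tod\Gamma$ as $t\to\infty$, from every starting point.
\end{definition}

\begin{theorem}\label{th:main}
Let $\mu$ satisfy \textup{(Memory)} and let $s$ satisfy~\eqref{eq:s}; for instance, let $\mu$ be $\mu_1$ or $\mu_2$, with $s$ as in~\eqref{eq:s_explicit}. Suppose that
\begin{enumerate}[(i)]
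\item $\E L^8<\infty$;
\item $Z$ is $(a_t,b_t)$-ergodic with limit $\Gamma$;
\item there are finite functions $f$ and $g$ such that, for every $x\in\mathbb R$ and every $\eps_t=o(\sqrt t)$,
\[\frac{a_{t+x\sqrt t+\eps_t}}{a_t}\to f(x)\quad\text{and}\quad\frac{b_{t+x\sqrt t+\eps_t}-b_t}{a_t}\to g(x)\quad\text{as }t\to\infty.\]
\end{enumerate}
Then, as $t\to\infty$,
\begin{equation}\label{eq:main}
\frac{X(t)-b_{\kappa_2s(t)}}{a_{\kappa_2s(t)}}\tod f(\Omega)\Gamma+g(\Omega),
\end{equation}
where $\Omega\sim\mathscr N(0,\kappa_3/\kappa_2)$ is independent of $\Gamma$. Moreover, for almost every $\bL$, \eqref{eq:main} holds under $\pL$ along every sequence $t_j\to\infty$ such that $A(t_j)=o\big(\sqrt{s(t_j)}\big)$.
\end{theorem}

\begin{remark}[Discussion of the constants]
For the kernels $\mu_1$ and $\mu_2$, the convergence~\eqref{eq:main} is Theorem~1 of the arXiv version of~\cite{MUB19}, under the same assumptions, with two corrections.
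\begin{itemize}
\item The factor $\beta$ in the first line of~\eqref{eq:s_explicit} is missing there. It is noted in~\cite{BM21} that the function $s$ of~\cite{MUB19} differs from $\log\bar\mu$ by this factor.
\item The formula $\kappa_i=\E L^i/(i\,\E L)$ is used there in discrete time as well. It would give $\kappa_2=1/2$ for the motionless walker with $L\equiv1$.
\end{itemize}
Both corrections are forced. If $Z$ is a random walk or a Brownian motion with unit drift, then~\eqref{eq:main} implies that $X(t)/(\kappa_2s(t))\to1$ in probability, which determines $\kappa_2s(t)$ up to asymptotic equivalence.
\end{remark}

\begin{remark}[Discussion of the quenched statement]
The last assertion applies along the relocation times, and along all times if $L$ is bounded. A remark in~\cite{MUB19} states it with no condition on $A(t)$, but some condition is needed, as it is for large deviations in~\cite{BM21}. Let $Z$ be a Brownian motion with unit drift, $\mu\equiv1$, and $L$ standard exponential. Almost surely $L_n>\log n$ infinitely often, so there are times $t_j\to\infty$ with $A(t_j)\ge\frac12\log t_j$. By Proposition~\ref{prop:time} and Theorem~\ref{th:time} below, the left-hand side of~\eqref{eq:main} tends to infinity in $\pL$-probability along these times.
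\end{remark}

\subsection{Examples}\leavevmode

\textbf{The random walk case.} If the steps of $Z$ are real, with mean $m$ and variance $\sigma^2\in(0,\infty)$, we may take $a_t=\sigma\sqrt t$ and $b_t=mt$. Then $f\equiv1$ and $g(x)=mx/\sigma$, so that
\[\frac{X(t)-m\kappa_2s(t)}{\sqrt{s(t)}}\tod\mathscr N(0,\sigma^2\kappa_2+m^2\kappa_3).\]
In the model of~\cite{BSS14}, we have $m=0$, $\sigma=1$, $\mu\equiv1$, and $L$ is geometric with parameter $q$. Then~\eqref{eq:kappa} gives $\kappa_2=(1-q)/q$, in agreement with the variance computed in~\cite[Equation~(1)]{BSS14}.

\medskip
\textbf{An oscillating kernel.} The kernel $\mu(x)=2+\sin\sqrt x$ is in neither of the two families. It satisfies (Memory), and Theorem~\ref{th:main} applies with $s(t)=\log t$.

\subsection{Plan of the paper}
In Section~\ref{sec:time}, we construct the random time-change and state its central limit theorem (Theorem~\ref{th:time}). Section~\ref{sec:main} deduces Theorem~\ref{th:main} from it, and Section~\ref{sec:proof_time} proves Theorem~\ref{th:time}.

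\section{The random time-change}\label{sec:time}

Define
\[Y_n=(R_n-T_{n-1})^+\quad\text{and}\quad S(t)=A(t)+\sum_{n=1}^{N(t)}Y_n.\]
Under $\pL$, the $Y_n$ are independent and $0\le Y_n<L_n$. From now on, $Z$ starts from $x_0$ and is independent of $\bL$ and of $(R_n)_{n\ge1}$.

\begin{proposition}\label{prop:time}
For each $t\in\T$, the variables $X(t)$ and $Z(S(t))$ have the same law under $\pL$, and hence under $\p$.
\end{proposition}

\begin{proof}
Fix $\bL$, let $\rho_u$ be the law of $X(u)$, and put $\pi_n=\rho_{T_n}$. By construction, $\rho_u=\pi_{n-1}P_{u-T_{n-1}}$ for $u\in[T_{n-1},T_n)$. Since $R_n$ is independent of the trajectory before $T_n$, we have $\bar\mu(T_n)\pi_n=\int_0^{T_n}\rho_u\,\mu(u)\dd u$ for all $n\ge0$. Splitting this integral at $T_{n-1}$ gives
\[\bar\mu(T_n)\,\pi_n=\bar\mu(T_{n-1})\,\pi_{n-1}+\int_{T_{n-1}}^{T_n}\pi_{n-1}P_{u-T_{n-1}}\,\mu(u)\dd u=\int_0^{T_n}\pi_{n-1}P_{(u-T_{n-1})^+}\,\mu(u)\dd u.\]
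This says that $\pi_n=\pi_{n-1}\EL[P_{Y_n}]$. The identity also holds if $\bar\mu(T_n)=0$, since then $Y_n=0$ and $\pi_n=\pi_{n-1}=\delta_{x_0}$. By independence and the semi-group property, $\pi_n=\delta_{x_0}\EL[P_{Y_1+\cdots+Y_n}]$. Therefore $\rho_t=\pi_{N(t)}P_{A(t)}=\delta_{x_0}\EL[P_{S(t)}]$.
\end{proof}

The Markov process plays no part in the next statement.

\begin{theorem}\label{th:time}
Assume \textup{(Memory)} and $\E L^8<\infty$. For almost every $\bL$, under $\pL$,
\[\frac{S(t)-A(t)-\kappa_2s(t)}{\sqrt{\kappa_2s(t)}}\tod\Omega\sim\mathscr N(0,\kappa_3/\kappa_2)\quad\text{as }t\to\infty.\]
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We first recall why the family $(A(t))_{t\in\T}$ is tight. The renewal measure $U=\sum_{n\ge0}\p(T_n\in\cdot\,)$ gives mass at most $U([0,1])<\infty$ to any interval of length one. Decomposing according to the last relocation time, we get, for every integer $K\geq 1$,
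\[\p(A(t)\ge K)\le\sum_{i\ge K}U\big((t-i-1,t-i]\big)\,\p(L>i)\le U([0,1])\sum_{i\ge K}\p(L>i).\]
The bound does not depend on $t$, and it tends to $0$ as $K\to\infty$ because $\E L<\infty$.

Now let $t_j\to\infty$ and $r_j=\kappa_2s(t_j)$. By bounded convergence, the limit in Theorem~\ref{th:time} also holds under $\p$. Since $A(t_j)$ is tight, it follows that
\begin{equation}\label{eq:S}
\frac{S(t_j)-r_j}{\sqrt{r_j}}\tod\Omega
\end{equation}
under $\p$. For almost every $\bL$, \eqref{eq:S} also holds under $\pL$ whenever $A(t_j)=o(\sqrt{r_j})$. The rest of the argument is the same under either measure. It is enough to prove~\eqref{eq:main} along some subsequence of any given subsequence, so we may assume that $(r_j)$ is strictly increasing.

Let $\phi:\mathbb R^d\to\mathbb R$ be bounded and continuous, and set\footnote{Assumption (iii) makes $f$ and $g$ continuous, so $\Psi$ is measurable. Indeed, if $x_j\to x$, choose $v_j\uparrow\infty$ so fast that $a_{v_j+x_j\sqrt{v_j}}/a_{v_j}$ is within $1/j$ of $f(x_j)$. By (iii), this ratio tends to $f(x)$. The same argument applies to $g$.}
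\[\Psi_j(u)=\E\,\phi\Big(\frac{Z(u)-b_{r_j}}{a_{r_j}}\Big)\quad\text{and}\quad\Psi(x)=\E\,\phi\big(f(x)\Gamma+g(x)\big).\]
Suppose that $u_j\in\T$ are deterministic, with $(u_j-r_j)/\sqrt{r_j}\to x$. Apply (iii) with $\eps_{r_j}=u_j-r_j-x\sqrt{r_j}$, and $\eps_t=0$ for all other $t$. Together with (ii) and Slutsky's lemma, this gives
\[\frac{Z(u_j)-b_{r_j}}{a_{r_j}}=\frac{a_{u_j}}{a_{r_j}}\cdot\frac{Z(u_j)-b_{u_j}}{a_{u_j}}+\frac{b_{u_j}-b_{r_j}}{a_{r_j}}\tod f(x)\Gamma+g(x),\]
so that $\Psi_j(u_j)\to\Psi(x)$. By Skorokhod's representation theorem, we may realize~\eqref{eq:S} as an almost sure convergence. Proposition~\ref{prop:time} and bounded convergence then yield
\[\E\,\phi\Big(\frac{X(t_j)-b_{r_j}}{a_{r_j}}\Big)=\E\,\Psi_j(S(t_j))\to\E\,\Psi(\Omega),\]
and likewise with $\EL$ in the first two terms. This proves both assertions.\qed

\section{Proof of Theorem~\ref{th:time}}\label{sec:proof_time}

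\subsection{Main steps of the proof}
Set
\[h_n=\frac{\mu(T_{n-1})}{\bar\mu(T_{n-1})},\qquad\Delta_n=\log\frac{\bar\mu(T_n)}{\bar\mu(T_{n-1})},\qquad H_n=1+h_1+\cdots+h_n,\]
with $h_n=\Delta_n=0$ for the finitely many $n$ such that $\bar\mu(T_{n-1})=0$. Note that $h_n$ and $H_n$ depend only on $L_1,\ldots,L_{n-1}$.

Lemma~\ref{lem:run} shows that $\Delta_n$ and the moments of $Y_n$ are all close to $h_n$ times a function of $L_n$. Lemma~\ref{lem:sum} shows that the sum of any such sequence is close to a multiple of $H_n$. As the sum of the $\Delta_n$ telescopes, this identifies $H_n$, and with it the moments that we need. In this section, all estimates hold almost surely, and the constants in the $\cO$-terms may depend on $\bL$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:run}
Let $\theta_n=L_n/\sqrt n$. As $n\to\infty$, we have $h_n=\cO(n^{-1/2})$, $\Delta_n\to0$, and, for each $k\ge1$,
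\[\Delta_n=h_nL_n\big(1+\cO(\theta_n)\big)\quad\text{and}\quad\EL Y_n^k=h_n\,\ell_k(L_n)\big(1+\cO(\theta_n)\big).\]
\end{lemma}

\begin{proof}
By (Memory), there is a constant $C$ such that
\begin{equation}\label{eq:flat}
|\log\mu(y)-\log\mu(x)|\le C\,\frac{y-x}{\sqrt x}\quad\text{for all large $x$ and all $y\ge x$.}
\end{equation}
For large $x$, we thus have $\mu\ge\mathrm e^{-2C}\mu(x)$ on $[x-\sqrt x,x]$, so that $\bar\mu(x)\ge\mathrm e^{-2C}\lfloor\sqrt x\rfloor\mu(x)$. The strong law of large numbers, applied to $(L_n)$ and to $(L_n^2)$, gives $T_{n-1}\sim n\,\E L$ and $\theta_n\to0$. Hence $h_n=\cO(n^{-1/2})$.

By~\eqref{eq:flat} again, $\mu(u)=\mu(T_{n-1})(1+\cO(\theta_n))$ uniformly for $u\in[T_{n-1},T_n)$. Consequently, for each $k\ge0$,
\begin{equation}\label{eq:run}
\frac1{\bar\mu(T_{n-1})}\int_{T_{n-1}}^{T_n}(u-T_{n-1})^k\mu(u)\dd u=h_n\,\ell_k(L_n)\big(1+\cO(\theta_n)\big).
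\end{equation}
For $k=0$, this reads $\mathrm e^{\Delta_n}-1=h_nL_n(1+\cO(\theta_n))$. Since $h_nL_n=\cO(\theta_n)$, we get the estimate for $\Delta_n$, and in particular $\Delta_n=\cO(\theta_n)\to0$. For $k\ge1$, the left-hand side of~\eqref{eq:run} equals $\mathrm e^{\Delta_n}\EL Y_n^k$, and $\mathrm e^{\Delta_n}=1+\cO(\theta_n)$.
\end{proof}

The next lemma is a variant of the classical proof of the strong law of large numbers for martingales.

\begin{lemma}\label{lem:sum}
Let $\xi\ge0$ be a function with $\E\,\xi(L)^2<\infty$, and let $(x_n)$ be real random variables such that $x_n=h_n\xi(L_n)(1+\cO(\theta_n))$ as $n\to\infty$. Then
\[\sum_{n=1}^Nx_n=H_N\,\E\,\xi(L)+\cO\big(H_N^{1/4}\big).\]
\end{lemma}

\begin{proof}
Since $h_n=\cO(n^{-1/2})$, we have $H_n=\cO(\sqrt n)$, so both $n^{-1/2}$ and $h_n$ are $\cO(1/H_n)$. Moreover, $\sum_nh_nH_n^{-p}\le\int_1^\infty x^{-p}\dd x<\infty$ for every $p>1$. The weights $c_n=h_nH_n^{-1/4}$ satisfy $c_n^2=\cO(h_nH_n^{-3/2})$ and $c_nn^{-1/2}=\cO(h_nH_n^{-5/4})$, and therefore
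\[\sum_nc_n^2<\infty\quad\text{and}\quad\sum_nc_nn^{-1/2}<\infty.\]
As $c_n$ depends only on $L_1,\ldots,L_{n-1}$, it follows that the two series
\[\sum_nc_n\big(\xi(L_n)-\E\,\xi(L)\big)\quad\text{and}\quad\sum_nc_nn^{-1/2}L_n\,\xi(L_n)\]
converge almost surely. Indeed, keep only the indices $n$ for which $\sum_{i\le n}(c_i^2+c_ii^{-1/2})\le K$. The first series becomes a martingale bounded in $L^2$, and the second a non-negative series with mean at most $K\,\E[L\,\xi(L)]<\infty$. Almost surely, no index is discarded when the integer $K$ is large enough.

By the assumption on $x_n$, the partial sums $q_N=\sum_{n\le N}H_n^{-1/4}\big(x_n-h_n\E\,\xi(L)\big)$ thus converge. Since $(H_n)$ is non-decreasing, summation by parts gives
\[\Big|\sum_{n=1}^N\big(x_n-h_n\E\,\xi(L)\big)\Big|\le2H_N^{1/4}\sup_n|q_n|.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:time}}
Write $N=N(t)$. Since $T_N\le t<T_{N+1}$ and $\Delta_{N+1}\to0$, we have $s(t)=\log\bar\mu(T_N)+\cO(1)$. Lemma~\ref{lem:sum}, applied to $x_n=\Delta_n$ and $\xi(y)=y$, now gives
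\[s(t)=\sum_{n=1}^N\Delta_n+\cO(1)=H_N\,\E L+\cO\big(H_N^{1/4}\big).\]
As $s(t)\to\infty$, this implies that $H_N=s(t)/\E L+\cO(s(t)^{1/4})$.

Next, let $k\in\{1,2,3\}$. We have $\E\,\ell_k(L)^2\le\E L^{2k+2}<\infty$, so Lemma~\ref{lem:sum} applies to $x_n=\EL Y_n^k$ and $\xi=\ell_k$. By~\eqref{eq:kappa}, it gives
\begin{equation}\label{eq:moments}
\sum_{n=1}^{N(t)}\EL Y_n^k=\kappa_{k+1}s(t)+\cO\big(s(t)^{1/4}\big)\qquad(k=1,2,3).
\end{equation}
For large $n$, $\pL(Y_n>0)\le1-\mathrm e^{-\Delta_n}$, which tends to $0$. By the Cauchy--Schwarz inequality, $(\EL Y_n)^2=o(\EL Y_n^2)$. Under $\pL$, the sum of independent variables $S(t)-A(t)=\sum_{n\le N(t)}Y_n$ therefore has mean $\kappa_2s(t)+o(\sqrt{s(t)})$ and variance $(\kappa_3+o(1))s(t)$. Finally,
\[\sum_{n=1}^{N(t)}\EL|Y_n-\EL Y_n|^3\le8\sum_{n=1}^{N(t)}\EL Y_n^3=\cO(s(t))=o\big(s(t)^{3/2}\big),\]
and Lyapunov's central limit theorem completes the proof.\qed

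\begin{thebibliography}{BerM26}

\bibitem[AM26]{AM26}
W.~Armfield and C.~Mailler, \emph{Localisation of the monkey walk with an ``impurity'' at the origin}, arXiv:2610.21864 (2026).

\bibitem[BEM17]{BEM17}
D.~Boyer, M.~R. Evans, and S.~N. Majumdar, \emph{Long time scaling behaviour for diffusion with resetting and memory}, J. Stat. Mech. (2017), 023208.

\bibitem[BerM26]{BerM26}
J.~Bertoin and M.~Minchev, \emph{Preferential relocations enhance survival for Markov chains with killing}, arXiv:2605.29030 (2026).

\bibitem[BM21]{BM21}
E.-S. Boci and C.~Mailler, \emph{Large deviations principle for a stochastic process with random reinforced relocations}, arXiv:2105.02633 (2021).

\bibitem[BM24]{BM24}
E.-S. Boci and C.~Mailler, \emph{Central limit theorems for the monkey walk with steep memory kernel}, arXiv:2409.02861 (2024).

\bibitem[BP16]{BP16}
D.~Boyer and I.~Pineda, \emph{Slow L\'evy flights}, Phys. Rev. E \textbf{93} (2016), 022103.

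\bibitem[BSS14]{BSS14}
D.~Boyer and C.~Solis-Salas, \emph{Random walks with preferential relocations to places visited in the past and their application to biology}, Phys. Rev. Lett. \textbf{112} (2014), 240601.

\bibitem[BT17]{BT17}
A.~Bandyopadhyay and D.~Thacker, \emph{P\'olya urn schemes with infinitely many colors}, Bernoulli \textbf{23} (2017); arXiv:1303.7374.

\bibitem[MUB19]{MUB19}
C.~Mailler and G.~Uribe Bravo, \emph{Random walks with preferential relocations and fading memory: a study through random recursive trees}, J. Stat. Mech. (2019); arXiv:1810.02735.

\bibitem[S\'en21]{Sen21}
D.~S\'enizergues, \emph{Geometry of weighted recursive and affine preferential attachment trees}, Electron. J. Probab. \textbf{26} (2021); arXiv:1904.07115.

\end{thebibliography}

\end{document}
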